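\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usetikzlibrary{shapes}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ninf}{\mathbb{N}^{\infty}}
\newcommand{\Sinf}{\mathbb{S}^{\infty}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Strat}{\mathrm{Strat}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Plays}{\mathrm{Plays}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\lfp}{\mathbf{lfp}}
\DeclareMathOperator{\gfp}{\mathbf{gfp}}
\newcommand{\topic}[1]{\medskip\noindent{\bf #1.\ }}

\title{A Short Proof of the Sum-of-Strategies Theorem\\ for Provenance in Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
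\maketitle

\begin{abstract}
The provenance value of a position in a game is defined by a system of equations over a
commutative semiring. Gr\"adel and Tannen showed that this value is a sum over the strategies
from that position: for acyclic games in any commutative semiring, for reachability games in
$\omega$-continuous semirings, and for safety games in the semiring of generalized absorptive
polynomials. The last case concerns greatest fixed points and is the difficult one. The proofs
known to us truncate the strategies and then have to exchange an infimum with an infinite sum.
Here we give a short, self-contained proof of all three statements in which this exchange does
not occur. One application of the distributive law shows that the sum over the strategies solves
the equations. It is the greatest solution because every monomial of any solution can be handed
down the game tree, and the moves along which it is handed down form a strategy that absorbs it.
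\end{abstract}

\section{Introduction}

Semiring provenance replaces truth values by elements of a commutative semiring, so that the
result of a computation records which inputs were used, and how often \cite{GKT07}.
Gr\"adel and Tannen \cite{GT20} carried this method over to two-player games on graphs and,
through model-checking games, to logics with negation. They evaluate a position by adding the
values of its successors if the player moves there, and by multiplying them if the opponent does.
Their central result, which has become known as the \emph{sum-of-strategies theorem}, says that
these local equations compute the sum of the values of the player's strategies. It comes in three
forms \cite[Sections 4, 7 and 11]{GT20}: for acyclic games, for least solutions in
$\omega$-continuous semirings, and finally for least and greatest solutions in the semiring
$\Sinf[T]$ of generalized absorptive polynomials. We prove all three, as
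Theorems~\ref{thm:acyclic}, \ref{thm:reach} and~\ref{thm:safety}.

The difficulty lies with the greatest solution. The established approach writes it as the infimum
of a descending sequence of approximants, identifies the $n$th approximant with a sum over
strategies truncated at depth $n$, and then exchanges the infimum with the sum. This exchange is
asserted without proof in the arXiv version of \cite{GT20}, and continuity alone does not justify
it (see Example~\ref{ex:exchange}). A monomial may be witnessed by a different strategy at each
depth, and one has to produce a single strategy that works for all depths. Dannert, Gr\"adel, Naaf
and Tannen \cite{DGNT21}, who treat full fixed-point logic, achieve this with their `puzzle lemma',
which assembles an infinite strategy from pieces of a deep truncation. Naaf \cite{Naaf21} treats
polynomial equation systems, a setting close to the present one. He too matches approximants with
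truncated trees and passes to the limit, using a description of the infima of descending chains
in $\Sinf[T]$. The corresponding theorem for B\"uchi games is proved in \cite{GLN24}.

We start from an arbitrary solution instead of the approximants. The proof rests on two ideas.
\begin{itemize}
\item Splitting strategies at the root shows that their sum is itself a solution. This is a
single calculation, common to all three forms of the theorem.
\item A monomial below a sum lies below one of the summands, and a monomial below a product
can be distributed among the factors. Hence a monomial below any solution tells the player how to
move, and leaves a monomial below the same solution at each position that can be reached next.
Repeating this step yields the required strategy.
\end{itemize}
No infimum in $\Sinf[T]$ is ever taken. We need neither its continuity for descending chains, nor
Dickson's Lemma, nor a compactness or pumping argument to find the strategy, nor any fixed-point
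theorem.

Both ideas have precedents. Splitting at the root is the argument of \cite{GT20} for acyclic
games, and the description of least solutions by finite derivation trees is classical, see
\cite{GKT07,EKL10}. In these two cases we only streamline known proofs. The second idea adapts the
standard way of unfolding a post-fixed point into an infinite derivation, as in
\cite[Theorem~1]{LG09}. It is also close to the fixpoint games of Baldan, K\"onig,
Mika-Michalski and Padoan \cite{BKMP19}, where a player defends the claim that a basis element of
a lattice lies below a solution. Our contribution is the observation that, with monomials as the
basis, this unfolding is already a strategy of the original game and has the right value. We are
not aware of an earlier proof along these lines, but have not compared ours with the treatment in
Naaf's dissertation \cite{Naaf24}. No result of the works just cited is used below.

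\section{Commutative semirings}

A \emph{commutative semiring} $(K,+,\cdot,0,1)$ consists of two commutative monoids $(K,+,0)$ and
$(K,\cdot,1)$ with $0\neq 1$, such that $a(b+c)=ab+ac$ and $0a=0$. We write $a\le b$ if $a+c=b$
for some $c$. Both operations are monotone for this relation. If it is a partial order, then
$K$ is \emph{naturally ordered}.

\begin{definition}
A naturally ordered commutative semiring is \emph{$\omega$-continuous} if every ascending
$\omega$-chain has a supremum, and countable sums, defined as the suprema of their finite subsums,
satisfy
\begin{equation}\label{eq:laws}
c\cdot\sum_{i\in I}a_i=\sum_{i\in I}c\cdot a_i
\qquad\text{and}\qquad
\sum_{j\in J}\sum_{i\in I_j}a_i=\sum_{i\in I}a_i
\end{equation}
for all $c\in K$ and all partitions $(I_j)_{j\in J}$ of $I$.
\end{definition}

Zero terms in a sum are ignored, so only the non-zero terms need to be countable in number.
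Finite sums satisfy \eqref{eq:laws} in every commutative semiring. Whenever \eqref{eq:laws} holds,
a finite product of sums can be multiplied out as usual, since
$(\sum_i a_i)(\sum_j b_j)=\sum_i\sum_j a_ib_j=\sum_{(i,j)}a_ib_j$.

\topic{Generalized absorptive polynomials}
Let $T$ be a finite set and $\Ninf=\mathbb{N}\cup\{\infty\}$. A \emph{monomial} is a function
$m:T\to\Ninf$, also written $\prod_{t\in T}t^{m(t)}$. Monomials are multiplied by adding exponents.
We put $m\preceq m'$, and say that $m'$ \emph{absorbs} $m$, if $m(t)\ge m'(t)$ for all $t\in T$.
Since $\Ninf$ is well-ordered and $T$ is finite, there is no infinite strictly $\preceq$-ascending
sequence. Thus each member of a set $M$ of monomials is absorbed by a member of $\Max(M)$, the set
of maximal elements of $M$.

\begin{definition}
The semiring $\Sinf[T]$ consists of the antichains of monomials, with
$P+Q=\Max(P\cup Q)$ and $P\cdot Q=\Max\{pq: p\in P,\ q\in Q\}$. A monomial $m$ is identified with
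the antichain $\{m\}$.
\end{definition}

Let $\dn P$ be the set of monomials absorbed by some member of $P$. The map $P\mapsto\dn P$ is a
bijection from $\Sinf[T]$ to the downward closed sets of monomials, with inverse $\Max$, and
\[
\dn(P+Q)=\dn P\cup\dn Q,\qquad
\dn(P\cdot Q)=\{m: m\preceq pq\text{ for some }p\in\dn P,\ q\in\dn Q\}.
\]
By the first identity, $P\le Q$ means $\dn P\subseteq\dn Q$. In particular, $m\le P$ means
$m\in\dn P$, and $\le$ agrees with $\preceq$ on monomials. Moreover, every family $(P_i)_{i\in I}$
has a supremum $\sum_i P_i$, given by the union of the sets $\dn P_i$. Unions can be regrouped at
will, and by the second identity multiplication distributes over them. So \eqref{eq:laws} holds
for arbitrary index sets, and $\Sinf[T]$ is $\omega$-continuous. The same description gives the
following three facts.

\begin{lemma}\label{lem:monomials}
In $\Sinf[T]$, with $m,m_1,\dots,m_k$ ranging over monomials:
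\begin{enumerate}
\item[(a)] If every $m\le P$ satisfies $m\le Q$, then $P\le Q$.
\item[(b)] If $m\le\sum_{i\in I}P_i$, then $m\le P_i$ for some $i\in I$.
\item[(c)] If $m\le P_1\cdots P_k$, then $m\le m_1\cdots m_k$ for some
$m_1\le P_1,\dots,m_k\le P_k$.
\end{enumerate}
\end{lemma}

\section{Games}

A \emph{game graph} $\Gg=(V,V_0,V_1,T,E)$ is a finite directed graph $(V,E)$ whose positions are
partitioned into those of Player~0, those of Player~1, and the set $T$ of terminal positions. The
set $vE$ of successors of $v$ is empty exactly when $v\in T$. A \emph{play} is a path that is
infinite or ends in a terminal position, its \emph{outcome}.

We fix a player $\sigma\in\{0,1\}$ and omit her from the notation. To treat the two kinds of
non-terminal positions together, we call $W\subseteq vE$ a \emph{choice at $v$} if either
$v\in V_\sigma$ and $|W|=1$, or $v\in V_{1-\sigma}$ and $W=vE$.

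\begin{definition}
A \emph{strategy} from $v$ is a set $\Ss$ of finite paths from $v$ that contains the trivial path
$v$, is closed under non-empty prefixes, and has the following property: if $\pi\in\Ss$ ends in
$u\notin T$, then $\{w:\pi w\in\Ss\}$ is a choice at $u$.
\end{definition}

Thus $\Ss$ is a finitely branching tree, and its branches form the set $\Plays(\Ss)$ of plays that
it admits. By K\"onig's Lemma, $\Ss$ is infinite if, and only if, it admits an infinite play. We
write $\Strat$ for the set of all strategies and $\Fin$ for the countable set of the finite ones.
For $A\subseteq\Strat$, let $A(v)$ consist of the members of $A$ that start at $v$. For $t\in T$
and $e\in E$, let $\#_\Ss(t),\#_\Ss(e)\in\Ninf$ be the numbers of paths in $\Ss$ that end in the
position $t$ and with the move $e$, respectively.

\topic{Valuations}
Basic valuations $f:T\to K$ and $h:E\to K$ of the terminal positions and the moves determine an
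operator $G:K^V\to K^V$, by
\begin{equation}\label{eq:G}
G(x)(v)=f(v)\quad(v\in T),\qquad
G(x)(v)=\sum_{W}\ \prod_{w\in W}h(vw)\,x(w)\quad(v\notin T),
\end{equation}
where $W$ ranges over the choices at $v$. The last expression is $\sum_{w\in vE}h(vw)x(w)$ for
$v\in V_\sigma$ and $\prod_{w\in vE}h(vw)x(w)$ for $v\in V_{1-\sigma}$, so $x=G(x)$ is the
equation system of \cite{GT20}. Its solutions are ordered pointwise, and $G$ is monotone.

The \emph{value} of a finite strategy is
\[
F(\Ss)=\prod_{e\in E}h(e)^{\#_\Ss(e)}\cdot\prod_{t\in T}f(t)^{\#_\Ss(t)}.
\]
In $\Sinf[T]$ we always take $f(t)=t$ and $h(e)=1$, as in \cite{GT20}. Then
$F(\Ss)=\prod_{t\in T}t^{\#_\Ss(t)}$, and this monomial is defined for infinite strategies as well.

\topic{Splitting at the root}
From a terminal position $t$ there is just the trivial strategy $\{t\}$, with value $f(t)$.
Strategies $\Ss$ from $v\notin T$ correspond bijectively to pairs consisting of a choice $W$ at
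$v$ and a family $(\Ss_w)_{w\in W}$ of \emph{immediate substrategies} $\Ss_w\in\Strat(w)$, via
$\Ss=\{v\}\cup\{v\pi: w\in W,\ \pi\in\Ss_w\}$. Each count $\#_\Ss$ is the sum of the
corresponding counts $\#_{\Ss_w}$, plus one for the moves $vw$ with $w\in W$. Therefore
\begin{equation}\label{eq:split}
F(\Ss)=\prod_{w\in W}h(vw)\,F(\Ss_w).
\end{equation}
For $A\subseteq\Strat$, let $A^+$ be the set of strategies all of whose immediate substrategies
are in $A$. This includes the trivial strategies. Clearly $\Strat^+=\Strat$ and $\Fin^+=\Fin$.
We put
\[
s_A(v)=\sum_{\Ss\in A(v)}F(\Ss).
\]

\begin{lemma}\label{lem:step}
We have $G(s_A)=s_{A^+}$ in each of the following cases:
\begin{enumerate}
\item[(i)] $K$ is any commutative semiring and $A$ is a finite subset of $\Fin$;
\item[(ii)] $K$ is $\omega$-continuous and $A\subseteq\Fin$;
\item[(iii)] $K=\Sinf[T]$ and $A\subseteq\Strat$.
\end{enumerate}
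\end{lemma}

\begin{proof}
In each case, the values and sums involved are defined and satisfy \eqref{eq:laws}. At $v\in T$
both sides equal $f(v)$. At $v\notin T$ we multiply out and use \eqref{eq:split}:
\[
G(s_A)(v)=\sum_W\prod_{w\in W}\ \sum_{\Ss_w\in A(w)}h(vw)F(\Ss_w)
=\sum_W\sum_{(\Ss_w)_{w\in W}}\ \prod_{w\in W}h(vw)F(\Ss_w)
=\sum_{\Ss\in A^+(v)}F(\Ss).\qedhere
\]
\end{proof}

\section{Provenance for acyclic games and reachability games}

If $\Gg$ is acyclic, backwards induction shows that $x=G(x)$ has exactly one solution, the
\emph{valuation} of $\Gg$.

\begin{theorem}\label{thm:acyclic}
In every commutative semiring, the valuation of an acyclic game maps each position $v$ to
$\sum_{\Ss\in\Strat(v)}F(\Ss)$.
\end{theorem}

\begin{proof}
There are only finitely many strategies, and all are finite. By Lemma~\ref{lem:step}(i),
$s_\Strat$ is a solution.
\end{proof}

We now admit cycles. Under a reachability objective, a strategy that admits an infinite play is
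worthless. So let $F^\mu(\Ss)=F(\Ss)$ if $\Ss$ is finite, and $F^\mu(\Ss)=0$ otherwise. Likewise,
a finite play $p=v_0\dots v_k$ has the value $f(p)=h(v_0v_1)\cdots h(v_{k-1}v_k)f(v_k)$, while an
infinite play, and any product of values of plays that includes one, has the value $0$.

\begin{theorem}\label{thm:reach}
For every game graph with basic valuations in an $\omega$-continuous semiring $K$, the system
$x=G(x)$ has a least solution, and
\[
(\lfp G)(v)=\sum_{\Ss\in\Strat(v)}F^\mu(\Ss).
\]
If $h(e)=1$ for all $e\in E$, or if $a^2=a$ for all $a\in K$, then this sum equals
$\sum_{\Ss\in\Strat(v)}\prod_{p\in\Plays(\Ss)}f(p)$.
\end{theorem}

\begin{proof}
The displayed sum is $s_\Fin(v)$, and $s_\Fin$ is a solution by Lemma~\ref{lem:step}(ii). Let $x$
be any solution. Put $A_0=\varnothing$ and $A_{n+1}=A_n^+$, so that $A_n$ consists of the
strategies whose paths all have fewer than $n$ moves. Then $s_{A_0}=0\le x$, and inductively
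$s_{A_{n+1}}=G(s_{A_n})\le G(x)=x$. Every finite subset of $\Fin$ is contained in some $A_n$.
Hence $x(v)$ bounds all finite subsums of $s_\Fin(v)$, and $s_\Fin\le x$.

For the last claim we compare $F^\mu(\Ss)$ with the product over $\Plays(\Ss)$. If $\Ss$ is
infinite, both are $0$. Otherwise both contain each factor $f(t)$ exactly $\#_\Ss(t)$ times, and
both contain a factor $h(e)$ if, and only if, $\#_\Ss(e)>0$. They can differ only in how often
these factors $h(e)$ are repeated, which under either hypothesis does not matter.
\end{proof}

\section{Safety games and absorption among strategies}

Under a safety objective, infinite plays do no harm and have the value $1$. We work in $\Sinf[T]$
and put $F^\nu(\Ss)=F(\Ss)=\prod_{t\in T}t^{\#_\Ss(t)}$ for every strategy, finite or not.

\begin{definition}
Let $\Ss,\Ss'\in\Strat(v)$. Then $\Ss$ \emph{absorbs} $\Ss'$ if $\#_\Ss(t)\le\#_{\Ss'}(t)$ for all
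$t\in T$, and $\Ss$ admits an infinite play only if $\Ss'$ does. A strategy is
\emph{absorption-dominant} if it is maximal in this preorder, that is, if it absorbs every
strategy that absorbs it.
\end{definition}

\begin{theorem}\label{thm:safety}
For every game graph, the system $x=G(x)$ has a least and a greatest solution in $\Sinf[T]$, and
\[
(\lfp G)(v)=\sum_{\Ss\in\Strat(v)}F^\mu(\Ss),\qquad
(\gfp G)(v)=\sum_{\Ss\in\Strat(v)}F^\nu(\Ss).
\]
Both equalities remain true if the sums range over the absorption-dominant strategies only.
\end{theorem}

\begin{proof}
The first equality is an instance of Theorem~\ref{thm:reach}. The second sum is $s_\Strat(v)$, and
$s_\Strat$ is a solution by Lemma~\ref{lem:step}(iii). Let $x$ be any solution. To see that
$x\le s_\Strat$, it suffices by Lemma~\ref{lem:monomials}(a) to find, for every position $v$ and
every monomial $m\le x(v)$, a strategy $\Ss$ from $v$ with $m\le F^\nu(\Ss)$.

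We build $\Ss$ level by level, and label each of its paths $\pi$ with a monomial $m_\pi\le x(u)$,
where $u$ is the last position of $\pi$. The root gets the label $m$. If $\pi$ has been labelled
and $u\notin T$, then $m_\pi\le x(u)=\sum_W\prod_{w\in W}x(w)$. By Lemma~\ref{lem:monomials}(b)
and (c), there are a choice $W$ at $u$ and monomials $m_{\pi w}\le x(w)$, for $w\in W$, with
\begin{equation}\label{eq:hand}
m_\pi\le\prod_{w\in W}m_{\pi w}.
\end{equation}
We add the paths $\pi w$, for $w\in W$, with these labels. The resulting tree $\Ss$ is a strategy.

Let $L_n$ be the finite set of paths in $\Ss$ that either have exactly $n$ moves, or have fewer
and end in $T$. Then $L_0$ consists of the root, and $L_{n+1}$ arises from $L_n$ by replacing each
path that does not end in $T$ by its children. So \eqref{eq:hand} gives, by induction on $n$,
\[
m\le\prod_{\pi\in L_n}m_\pi,\qquad\text{that is,}\qquad
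m(t)\ge\sum_{\pi\in L_n}m_\pi(t)\quad\text{for all }t\in T.
\]
If $\pi$ ends in $t$, then $m_\pi\le x(t)=t$, so $m_\pi(t)\ge1$. Hence $m(t)$ is at least the
number of plays of $\Ss$ that reach $t$ within $n$ moves. As $n$ is arbitrary,
$m(t)\ge\#_\Ss(t)$ for all $t\in T$, which says that $m\le F^\nu(\Ss)$.

It remains to discard the strategies that are not absorption-dominant. Absorption compares
strategies componentwise by the tuple of their counts $\#_\Ss(t)$, extended by a bit that is $1$
for infinite $\Ss$. The componentwise order on $(\Ninf)^T\times\{0,1\}$ is well-founded, so every
strategy $\Ss'$ is absorbed by an absorption-dominant one, $\Ss$. Then
$F^\nu(\Ss')\le F^\nu(\Ss)$. Also $F^\mu(\Ss')\le F^\mu(\Ss)$, because either $\Ss'$ is infinite
and $F^\mu(\Ss')=0$, or both strategies are finite and $F^\mu$ agrees with $F^\nu$ on them.
Since sums are suprema, the discarded terms contribute nothing.
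\end{proof}

\begin{example}
Consider the following game from \cite{GT20}, where $v\in V_\sigma$, $w\in V_{1-\sigma}$ and
$T=\{s,t\}$.
\begin{center}
\begin{tikzpicture}[scale=.8,every node/.style={draw}]
\node[diamond] (s) at (0,0) {$s$};
\node[circle] (v) at (2,0) {$v$};
\node[rectangle] (w) at (4,0) {$w$};
\node[diamond] (t) at (6,0) {$t$};
\draw[->,thick] (v) to[bend left=40] (w);
\draw[->,thick] (w) to[bend left=40] (v);
\draw[->,thick] (v) -- (s);
\draw[->,thick] (w) -- (t);
\end{tikzpicture}
\end{center}
The greatest solution has $x(v)=s+t^\infty$ and $x(w)=st+t^\infty$. The label $s$ at $v$ forces the
move to $s$. The label $t^\infty$ forces the move to $w$. There it can be split into $t$, for the
terminal position, and $t^\infty$, which returns to $v$. This produces the strategy that always
moves to $w$, whose value is $t^\infty$. The label $st^\infty$ can produce the same strategy, with
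the factor $s$ handed down forever and never used. This is why the proof yields
$m\le F^\nu(\Ss)$ rather than equality.
\end{example}

\begin{example}\label{ex:exchange}
To see what the proof avoids, let $v\in V_\sigma$ have one move to itself and one to a terminal
position $t$. Let $\Ss_i$ be the strategy that loops $i$ times and then moves to $t$, and let
$a_{i,n}$ be its value when it is cut off after $n$ moves, with unfinished plays counting as $1$.
Then $a_{i,n}=1$ for $n\le i$ and $a_{i,n}=t$ for $n>i$, so
\[
\inf_n\sum_i a_{i,n}=1\neq t=\sum_i\inf_n a_{i,n}.
\]
The two sides agree only when the strategy that loops forever is included. A proof by truncation
has to recover such a strategy from the finite stages. The construction above obtains it directly
from the label $1$.
\end{example}

\section{Outlook}

We have derived the three forms of the sum-of-strategies theorem from one identity,
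Lemma~\ref{lem:step}, together with an induction on height for the least solution and a labelling
by monomials for the greatest. Tracking moves as well as outcomes in Theorem~\ref{thm:safety} needs
no further argument. One subdivides each move $e$ by a position of the opponent that has an
additional move to a new terminal position $t_e$. The strategies of the two games correspond
bijectively, and the exponent of $t_e$ counts the occurrences of $e$.

The labelling can be seen as a strategy in an ordinary safety game whose positions are pairs of a
position of $\Gg$ and a monomial. It seems likely that the corresponding parity games, in the
spirit of \cite{BKMP19}, would also shorten the proofs for alternating fixed points in
\cite{DGNT21,GLN24}. We have not carried this out here.

\end{document}
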